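\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}

\newcommand{\ic}{\mathcal{I}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\gc}{\mathcal{G}}
\newcommand{\bP}{\mathbb{P}}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Smooth divisors of hypersurfaces: shorter proofs.]{Smooth divisors of hypersurfaces: shorter proofs.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction.}

The ground field is algebraically closed. Its characteristic is arbitrary, except in Theorem \ref{main}.

Let $X\subset\bP^n$ be smooth, of codimension two and degree $d$, and contained in a hypersurface of degree $s$. Ellingsrud and Peskine (\cite{EP}) confined the sectional genus of $X$ to an interval whose length is linear in $d$. Ellia, Franco and Gruson (\cite{EFG}) removed the dependence on $d$ for $n\geq5$ and proved two boundedness theorems. They concluded with the following result: \emph{in characteristic zero, if $n\geq 5$, $X$ is subcanonical and $s\leq n$, then $X$ is a complete intersection.} This was known for $s\leq n-2$ (\cite{Ran}) and for $n=5,6$ (\cite{EF}, \cite{EF2}). Our purpose is to give a simpler proof of this result, recovering the two boundedness theorems on the way.

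The starting point of \cite{EFG} is an effective divisor $D$ on $\bP(N_X(-1))$. Its intersection numbers with the tautological class $x$ and the hyperplane class $h$ are non-negative. They satisfy a second order recurrence, which is studied there through hyperbolic or circular functions, according to the sign of a discriminant. We keep $D$, and use the fact that $D\cdot((s-1)h-x)$ is a class coming from $X$ (Lemma \ref{factor}). This splits the recurrence into two first order relations between non-negative numbers, which can be added up instead of solved.

The first two sections contain:\\
1) the bound on the genus (Cor. \ref{genus}), with no elimination to perform, and the speciality theorem (Thm. \ref{spec}), whose proof was already short and changes little;\\
2) the boundedness of the biliaison classes of smooth threefolds on hypersurfaces of given degree in $\bP^5$ (Thm. \ref{bil}). As in \cite{EFG}, this is deduced from 1) by Mumford's method, here with computable bounds.

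The main simplification is in the last section, where the result quoted above is proved (Thm. \ref{main}). The original proof separates the ranges $n=5$, $6\leq n\leq7$, $8\leq n\leq10$ and $n\geq11$. It relies on the theorems of \cite{EF}, \cite{BC} and \cite{Ma}, on the computer aided results of \cite{HS}, and on a numerical minimization. None of these is used here: all $n\geq6$ are treated together, and $n=5$ takes a short additional argument. We also include a proof of what we need from \cite{Ran}.

The statement in \cite{EFG} also covers $n=4$, by quoting the separate theorem of \cite{EFG2}, and we do the same. We do not reprove the finer estimates for large $n$ in Section 3 of \cite{EFG}. Statement numbers of \cite{EFG} refer to the arXiv version.

\section{Factorization lemma and first consequences.}

\begin{notations}\label{not1}
Let $X\subset\bP^n$, $n\geq5$, be smooth of codimension two, with degree $d$, sectional genus $\pi$ and normal bundle $N$. Let $\Sigma=\{F=0\}$ be a hypersurface of degree $s$ containing $X$, with $X\not\subset\Sing\Sigma$. The last condition holds when $s$ is minimal: otherwise all the partials of $F$ would be zero, and $F$ would be a power of a form of lower degree.

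Define $e\in\mathbb{Q}$ by $2\pi-2=(e+n-3)d$. If $X$ is subcanonical, then $\omega_X\simeq\oc_X(e)$. Put
$$t=s-1,\qquad C=e+n-1,\qquad b=C-t,\qquad z=d-s(b+1).$$
Then $c_1(N(-1))=Ch+\eta$ with $\eta h^{n-3}=0$, and $\eta=0$ if $X$ is subcanonical.

Let $x$ be the class of the tautological quotient on $Q=\bP(N(-1))$. It is nef, because $N(-1)$ is a quotient of $T_{\bP^n}(-1)|_X$. The differential of $F$ is a non-zero section of
$$N^*(s)\simeq N(-1)\otimes(\det N(-1))^{-1}\otimes\oc_X(t),$$
so it defines an effective divisor $D\subset Q$ of class $x-bh-\eta$. Hence the numbers
$$p_k=\tfrac1d\,x^{k+1}h^{n-2-k},\qquad u_k=\tfrac1d\,D\,x^kh^{n-2-k}\qquad(0\leq k\leq n-2)$$
are \emph{non-negative}; this is the positivity observed in \cite[Lemma 1.1]{EFG}. We have $p_0=u_0=1$ and $p_1=C$, and we set $p_{-1}=0$.
\end{notations}

\begin{lemma}[factorization lemma]\label{factor}
On $Q$ one has $D\cdot(th-x)=zh^2-s\eta h$. Consequently
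$$u_1=t,\qquad u_2=t^2-z,\qquad u_3\leq tu_2-zC.$$
If $X$ is subcanonical, then for $1\leq k\leq n-2$
\begin{equation}\label{rec}
p_k=bp_{k-1}+u_k,\qquad tu_{k-1}-u_k=zp_{k-2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $c_i=c_i(N(-1))$. Since $x^2-c_1x+c_2=0$,
$$D\cdot(th-x)=(x-c_1+th)(th-x)=t^2h^2-tc_1h+c_2=c_2(N(-s)).$$
The self-intersection formula $c_2(N)=dh^2$ turns the last class into $zh^2-s\eta h$. Multiplying by $x^{k-1}h^{n-2-k}/d$ gives
$$tu_{k-1}-u_k=zp_{k-2}-\tfrac sd\,\eta\,x^{k-1}h^{n-1-k}.$$
The last term vanishes if $k\leq2$ or $\eta=0$. For $k=3$ we have $\eta x^2h^{n-4}=\eta^2h^{n-4}$, the right side being computed on $X$. This is $\leq0$ by the Hodge index theorem on a surface section. The first relation in \eqref{rec} comes from $D=x-bh$.
\end{proof}

\begin{corollary}[{\cite[Lemma 1.2]{EFG}}]\label{genus}
We have
\begin{equation}\label{basic}
z\leq t^2,\qquad d\leq sC+1,\qquad z(C+t)\leq t^3.
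\end{equation}
The integer $\mu=d(s^2-4s+d)-s(2\pi-2)$ satisfies $\mu\leq s(s-1)^3$. If $\Sigma$ is integral, then also $\mu\geq0$.
\end{corollary}

\begin{proof}
The first two inequalities both say that $u_2\geq0$, and the third follows from $u_3\geq0$. Now $\mu=dz$. If $z>0$, then $t\geq1$ and $\mu\leq s(C+t)z\leq st^3$.

The lower bound is classical. Blow up a general $\bP^3$ along $X\cap\bP^3$, with exceptional divisor $A$. On the strict transform of $\Sigma\cap\bP^3$ we have $h^2=s$, $hA=d$ and $A^2=2\pi-2-(s-4)d$. So $\mu=(hA)^2-h^2A^2\geq0$ by the Hodge index theorem.
\end{proof}

For a rank two bundle $G$ on $\bP^n$ put $\Delta=c_1^2-4c_2$, which is invariant under twisting. Recall that $G$ is stable if $H^0(G(-k))=0$ whenever $2k\geq c_1(G)$. We use Schwarzenberger's inequality, valid in all characteristics (see \cite[\S3]{Ha}):
\begin{equation}\label{stable}
\text{if $G$ is stable, then }\Delta<0.
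\end{equation}

\begin{notations}\label{not2}
Suppose that $X$ is subcanonical and not a complete intersection, and that $s$ is minimal. Serre's construction gives a non-split rank two bundle $E$, with $E|_X\simeq N$ and an exact sequence
\begin{equation}\label{serre}
0\to\oc\to E\to\ic_X(e+n+1)\to0.
\end{equation}
The form $F$ lifts to a section $\tau$ of $G=E(s-e-n-1)$, and
$$\gamma:=c_1(G)=t-b,\qquad c_2(G)=z,\qquad \Delta=\gamma^2-4z.$$
As $s$ is minimal, $\tau$ does not vanish on a hypersurface. As $G$ does not split, $\tau$ vanishes somewhere. So its zero scheme $Z$ has pure codimension two and degree $z$.
\end{notations}

The next lemma, and the use of multisecant lines to prove it, are due to Ran (\cite{Ran}). We give the argument because $Z$ need not be reduced.

\begin{lemma}\label{ran}
No hypersurface of degree $\leq n-2$ contains $Z$. In particular $z\geq n-1$, and if $z=n-1$ then every component of $Z_{red}$ is linear.
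\end{lemma}

\begin{proof}
Suppose that a non-zero form of degree $\leq n-2$ vanishes on $Z$. By the Koszul sequence of $\tau$ it equals $\tau\wedge\tau'$, for a section $\tau'$ of a twist of $G$. Let $G_0$ be the lowest twist of $G$ having a non-zero section $\tau_0$. The zero scheme $Z_0$ of $\tau_0$ is non-empty of codimension two. One of $\tau_0\wedge\tau$, $\tau_0\wedge\tau'$ is non-zero, and defines a hypersurface of degree $\leq n-2$ containing $Z_0$.

Fix a point $o$ outside this hypersurface. Let $k$ be the greatest length of $\ell\cap Z_0$ for a line $\ell$ through $o$, so that $1\leq k\leq n-2$. The pairs $(\ell,\delta)$, with $o\in\ell$ and $\delta$ an effective divisor of degree $k$ on $\ell$, form a smooth projective variety of dimension $n-1+k$. The condition $\delta\subset Z_0$ is given locally by $2k$ equations. It therefore holds along a complete curve, on which $\ell$ varies since $\delta=\ell\cap Z_0$.

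Over the normalization of this curve the lines form a ruled surface with $h^2>0$. The divisors $\delta$ form a divisor on it, disjoint from the section contracted to $o$, hence numerically equal to $kh$. By the maximality of $k$, $\tau_0$ induces a nowhere vanishing section of $G_0(-\delta)$ on this surface. Thus $c_2(G_0(-k))=0$. The Chern roots of $G_0$ are then integers $k,k'$ with $kk'=\deg Z_0>0$, so $\Delta\geq0$ and $c_1(G_0)>0$. But $H^0(G_0(-1))=0$, so $G_0$ is stable, contradicting \eqref{stable}.

Finally, a component $Y$ of $Z_{red}$ lies on a hyperplane if it is linear. Otherwise it lies on a hypersurface of degree $<\deg Y$, the cone over $Y$ from a general point of $Y$. Multiply the equations of these hypersurfaces, each raised to the multiplicity of $Y$ in $Z$. The product vanishes on $Z$, which has no embedded components. Its degree is $\leq z$, and is $<z$ if some $Y$ is not linear.
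\end{proof}

\begin{theorem}[Speciality theorem, {\cite[Thm. 1.4]{EFG}}]\label{spec}
Let $X\subset\bP^n$ be smooth of codimension two and degree $d$, with $\omega_X\simeq\oc_X(e)$. Suppose that $X$ is not a complete intersection and lies on a hypersurface of degree $s$.\\
(i) For $n=5$, $\ e\leq\frac{(s-1)^3}{4}-3-s$ and $d\leq\frac{s(s-1)[(s-1)^2-4]}{4}+1$.\\
(ii) For $n\geq6$, $\ e\leq\frac{(s-1)^2-n+1}{\sqrt{n-1}}-n+1$ and $d\leq\frac{s[(s-1)^2-n+1]}{\sqrt{n-1}}+1$.
\end{theorem}

\begin{proof}
Take $s$ minimal first, so that $t^2\geq z\geq n-1$. For $n=5$, \eqref{basic} gives $C\leq t^3/4-t$. For $n\geq6$, \eqref{rec} gives
$$0\leq u_4=t(tu_2-zC)-z(bC+u_2)=u_2^2-zC^2,$$
whence $C\leq(t^2-z)/\sqrt z\leq(t^2-n+1)/\sqrt{n-1}$. These are the bounds on $e$, and $d\leq sC+1$ gives those on $d$. All four bounds increase with $s$ in the range $t^2\geq n-1$, so they hold for larger $s$ too.
\end{proof}

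\section{Application to biliaison classes in $\bP^5$.}

A family of sheaves on $\bP^5$ is called \emph{limited} if its members all occur as fibres of one coherent sheaf on $T\times\bP^5$, with $T$ of finite type. We use the following fact from \cite[Lecture 14]{Mu}. It is written there for ideal sheaves, but the proof is the same in general.

\smallskip
(M) \emph{Let $\fc$ be a coherent sheaf on a projective space and $H$ a hyperplane containing none of its associated points. If $\fc|_H$ is $r$-regular, then $H^i(\fc(k))=0$ for $i\geq2$ and $k\geq r-i$, and $\fc$ is $\big(r+h^1(\fc(r-1))\big)$-regular.}

\begin{theorem}[{\cite[Thm. 2.1]{EFG}}]\label{bil}
Fix $s\geq1$. Let $\Sigma$ run through the integral hypersurfaces of degree $s$ in $\bP^5$, and $X$ through the smooth threefolds on $\Sigma$, of any degree $d$. Then the sheaves $\ic_{X,\Sigma}([d/s])$ form a limited family.
\end{theorem}

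\begin{proof}
Here ``bounded'' means bounded above in terms of $s$, and of the twist $k$ when there is one. The number $\mu$ is bounded: by Corollary \ref{genus} if $X\not\subset\Sing\Sigma$, and otherwise because $d\leq s(s-1)$ and $\pi\geq0$.

Put $m=[d/s]$. Cut $X$ and $\Sigma$ with a general flag $\bP^2\subset\dots\subset\bP^5$, and set $\fc_j=\ic_{X_j,\Sigma_j}(m)$ on $\bP^j$. Each $\Sigma_j$ is integral, and there are exact sequences
$$0\to\fc_j(-1)\to\fc_j\to\fc_{j-1}\to0.$$
The sheaf $\fc_3$ is Cohen-Macaulay on $\Sigma_3$, so its dual $\fc_3^*$ on $\Sigma_3$ restricts to the dual $\fc_2^*$ of $\fc_2$ on $\Sigma_2$.

Let $\gc$ be $\fc_2$ or $\fc_2^*$. It is torsion-free of rank one on the plane curve $\Sigma_2$, of degree $\pm(ms-d)$, which is less than $s$ in absolute value. So $H^0(\gc(k))=0$ for $k<0$ and, by duality, $H^1(\gc(k))=0$ for $k\geq s-2$. Thus $\gc$ is $(s-1)$-regular, and $h^0(\gc(k))$ and $h^1(\gc(k))$ are bounded. By the restriction sequences, $h^0(\fc_j(k))$ and $h^0(\fc_3^*(k))$ are bounded too.

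Riemann-Roch, with $v=k+m-d/s$, and Serre duality give
$$\chi(\fc_3(k))=\chi(\oc_{\Sigma_3})+\frac s2\,v(v-s+4)-\frac{\mu}{2s},\qquad h^i(\fc_3^*(k))=h^{2-i}(\fc_3(s-4-k)).$$
So for each of the sheaves $\fc_3(s-2)$ and $\fc_3^*(s-2)$, the numbers $h^0$ and $-\chi$ are bounded, while $h^2=0$ by (M). Hence $h^1$ is bounded, and by (M) both $\fc_3$ and $\fc_3^*$ have bounded regularity. By duality again, $H^1(\fc_3(k))=0$ for $k<-K$, with $K$ depending only on $s$.

For $j\geq3$, the space $H^1(\fc_j(k))$ is a quotient of $H^0(\oc_{X_j}(m+k))$, so it is zero for $k\ll0$. Moreover
$$h^1(\fc_j(k))\leq h^1(\fc_j(k-1))+h^1(\fc_{j-1}(k)).$$
It follows, for $j=3,4,5$ in turn, that $h^1(\fc_j(k))$ is zero for $k<-K$ and bounded for every $k$. Applying (M) twice, we find an $r$ depending only on $s$ such that $\fc_5$ is $r$-regular.

The values of the Hilbert polynomial of $\fc_5$ at $r,\dots,r+4$ are non-negative and bounded, so only finitely many polynomials occur. Also $\fc_5$ is a quotient of a bounded number of copies of $\oc(-r)$. Finitely many Quot schemes therefore account for the whole family.
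\end{proof}

\section{Application to subcanonical subvarieties on hypersurfaces of degree at most $n$.}

Until the theorem we keep Notations \ref{not1} and \ref{not2}. We first record two of Schwarzenberger's integrality conditions.

\begin{lemma}\label{integ}
Suppose $\Delta<0$. Then $-\Delta\in\{12,15\}$ or $-\Delta\geq23$. If $n\geq6$, then $-\Delta\geq53$.
\end{lemma}

\begin{proof}
Let $E_0$ be the twist of $E$ with $c_1=\varepsilon\in\{0,1\}$, and let $\kappa=c_2(E_0)$, so that $-\Delta=4\kappa-\varepsilon$. On a linear subspace $\bP^{2m}$, Riemann-Roch reads
$$\chi\big(E_0(-m-\varepsilon)|_{\bP^{2m}}\big)=(-1)^m\frac{2}{(2m)!}\prod_{j=0}^{m-1}\big(\kappa+j(j+\varepsilon)\big).$$
For $m=2$ this shows that $12$ divides $\kappa(\kappa+1+\varepsilon)$. If $-\Delta\leq52$, the solutions are $\kappa=3,8,11,12$ for $\varepsilon=0$, and $\kappa=4,6,10,12$ for $\varepsilon=1$. This gives the first assertion. For $m=3$ it shows that $360$ divides $\kappa(\kappa+1+\varepsilon)(\kappa+4+2\varepsilon)$. In the eight cases this product is $84$, $864$, $1980$, $2496$ and $240$, $576$, $1920$, $3024$, and none is a multiple of $360$.
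\end{proof}

\begin{lemma}\label{gpos}
If $\gamma>0$, then $\Delta<0$ and $\sqrt{-\Delta}\leq C\tan\frac{\pi}{n-1}$.
\end{lemma}

\begin{proof}
We have $c_1(E)=C+2>0$, and $\gamma>0$ means $c_1(E)<2s$. So $E$ is stable by \eqref{serre} and the minimality of $s$, and $\Delta<0$ by \eqref{stable}.

The rest is the argument with Segre classes used in \cite{HS}. Write the Chern roots of $E(-1)$ as $\rho\exp(\pm i\theta)$, with $\rho>0$ and $0<\theta<\pi$. The relation $x^2-Cxh+\rho^2h^2=0$ gives $p_k=\rho^k\sin((k+1)\theta)/\sin\theta$. Since $p_0,\dots,p_{n-2}\geq0$, we get $(n-1)\theta\leq\pi$. Finally $\sqrt{-\Delta}=C\tan\theta$.
\end{proof}

The next lemma is needed only for $n=5$. It replaces the appeal made in \cite{EF2} and \cite{EFG} to the classification of multiple structures in \cite{Ma}.

\begin{lemma}\label{five}
If $n=5$, then $z\geq5$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{ran}, $z=4$ and $Z$ contains a linear space $L\simeq\bP^3$. It suffices to prove that $\gamma\geq3$. Indeed, then $\Delta=\gamma^2-16\geq-7$, whereas Lemmas \ref{gpos} and \ref{integ} give $\Delta\leq-12$. Consider the derivative of $\tau$ along $L$,
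$$\varphi:N_L=\oc_L(1)^2\to G|_L.$$

If $\det\varphi\neq0$, then $\gamma\geq2$. Equality would make $\varphi$ an isomorphism and force $z=1$, so $\gamma\geq3$.

If $\varphi$ has generic rank one, it factors as $\oc_L(1)^2\to\oc_L(a)\to G|_L$, where the first map is given by two coprime forms of degree $a-1$. If $a=1$ and the second map vanishes nowhere, then $0=c_2(G(-1))=5-\gamma$, and we are done.

In all the remaining cases, including $\varphi=0$, the map $\varphi$ vanishes along an integral curve $R\subset L$. Choose a line $\Lambda$ disjoint from $Z$. For $q\in R$, the plane spanned by $q$ and $\Lambda$ is transverse to $L$. It meets $Z$ in a scheme which misses $\Lambda$, hence is finite, of length $4$. On this plane the two components of $\tau$ vanish to order at least two at $q$. Their intersection number at $q$ is at most $4$, so their quadratic terms have no common zero in $\bP^1$. As $q$ varies, these terms form a map $\oc_R(2)^3\to G|_R$. Their resultant is a nowhere vanishing section of $(\det G(-2))^{\otimes2}|_R=\oc_R(2\gamma-8)$. Hence $\gamma=4$.
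\end{proof}

\begin{theorem}[{\cite[Thm. 3.12]{EFG}}]\label{main}
In characteristic zero, let $X\subset\bP^n$, $n\geq4$, be smooth of codimension two, and subcanonical if $n\leq5$. If $X$ lies on a hypersurface of degree $n$, then $X$ is a complete intersection.
\end{theorem}

\begin{proof}
The case $n=4$ is the main theorem of \cite{EFG2}. Let $n\geq5$. For $n\geq6$ the Barth-Larsen theorem (\cite{Ba}, \cite{La}) says that $\mathrm{Pic}\,X=\mathbb{Z}h$, so $X$ is subcanonical in all cases. Suppose that $X$ is not a complete intersection, and take $s$ minimal. Then $t\leq n-1\leq z$, and $t^2\geq z>0$.

\smallskip
\emph{The case $n\geq6$.} Divide the second relation in \eqref{rec} by $t^k$ and sum over $1\leq k\leq n-2$. The left sides add up to $1-u_{n-2}/t^{n-2}\leq1$, so
\begin{equation}\label{sum}
t^2\geq z\Big(1+\frac{p_1}{t}+\dots+\frac{p_{n-4}}{t^{n-4}}\Big).
\end{equation}
Suppose $b\geq t$. Then $p_1=b+t\geq2t$, and the first relation in \eqref{rec} gives $p_k\geq2t^k$ for $k\geq1$. This is strict for $k=2$, because $u_2=t^2-z>0$ by \eqref{sum}. Hence $t^2>z(2n-7)\geq(n-1)^2$, a contradiction.

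So $b<t$, which means that $\gamma>0$ and $C<2t\leq2(n-1)$. By Lemma \ref{gpos},
$$0<-\Delta<\Big(2(n-1)\tan\frac{\pi}{n-1}\Big)^2\leq100\tan^2\frac\pi5=100(5-2\sqrt5)<53.$$
This contradicts Lemma \ref{integ}.

\smallskip
\emph{The case $n=5$.} Here $t\leq4$, $z\geq5$ by Lemma \ref{five}, and $z(C+t)\leq t^3$ by \eqref{basic}. If $C\geq2t$, these force $t=4$, $C=8$ and $z=5$. Then $\Delta=-20$, which Lemma \ref{integ} excludes.

So $C<2t$, that is, $\gamma>0$. Lemmas \ref{integ} and \ref{gpos} give $12\leq-\Delta\leq C^2$. Thus $C\geq4$, which forces $t=4$. For $C=4,5,6,7$ we get $z\leq8,7,6,5$ respectively, and in each case $-\Delta=4z-(8-C)^2\leq20$. So $-\Delta$ is $12$ or $15$. As $z\geq5$, this leaves $(C,z)=(4,7)$ or $(5,6)$, that is,
$$(e,d)=(0,12)\quad\text{or}\quad(1,16).$$
The normal bundle sequence gives $c_2(X)=(15-d+e(e+6))h^2$. By Kodaira vanishing and Riemann-Roch,
$$h^0(\oc_X(e+1))=\frac{d\,(e+2)(e^2+8e+17-d)}{24}.$$
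This is $5$ in the first case and $20$ in the second, whereas $h^0(\oc_{\bP^5}(1))=6$ and $h^0(\oc_{\bP^5}(2))=21$. So $X$ lies on a hyperplane or a quadric, contradicting $s=5$.
\end{proof}

\begin{thebibliography}{EFG2}

\bibitem[Ba]{Ba} W. Barth, \emph{Transplanting cohomology classes in complex-projective space}, Amer. J. Math. 92 (1970), 951--967.

\bibitem[BC]{BC} E. Ballico, L. Chiantini, \emph{On smooth subcanonical varieties of codimension 2 in $\bP^n$, $n\geq4$}, Ann. Mat. Pura Appl. 135 (1983), 99--118.

\bibitem[EF]{EF} Ph. Ellia, D. Franco, \emph{On codimension two subvarieties of $\bP^5$ and $\bP^6$}, J. Algebraic Geom. 11 (2002), 513--533.

\bibitem[EF2]{EF2} Ph. Ellia, D. Franco, \emph{On smooth divisors of a projective hypersurface}, arXiv:math/0406497.

\bibitem[EFG]{EFG} Ph. Ellia, D. Franco, L. Gruson, \emph{Smooth divisors of projective hypersurfaces}, Comment. Math. Helv. 83 (2008), 371--385; arXiv:math/0507409.

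\bibitem[EFG2]{EFG2} Ph. Ellia, D. Franco, L. Gruson, \emph{On subcanonical surfaces of $\bP^4$}, Math. Z. 251 (2005); arXiv:math/0408014.

\bibitem[EP]{EP} G. Ellingsrud, Ch. Peskine, \emph{Sur les surfaces lisses de $\bP^4$}, Invent. Math. 95 (1989), 1--11.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Stable reflexive sheaves}, Math. Ann. 254 (1980), 121--176.

\bibitem[HS]{HS} A. Holme, M. Schneider, \emph{A computer aided approach to codimension 2 subvarieties of $\bP_n$, $n\geq6$}, J. Reine Angew. Math. 357 (1985), 205--220.

\bibitem[La]{La} M. E. Larsen, \emph{On the topology of complex projective manifolds}, Invent. Math. 19 (1973), 251--260.

\bibitem[Ma]{Ma} N. Manolache, \emph{Codimension two linear varieties with nilpotent structures}, Math. Z. 210 (1992), 573--579.

\bibitem[Mu]{Mu} D. Mumford, \emph{Lectures on curves on an algebraic surface}, Ann. of Math. Studies 59, Princeton Univ. Press, 1966.

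\bibitem[Ran]{Ran} Z. Ran, \emph{On projective varieties of codimension 2}, Invent. Math. 73 (1983), 333--336.

\end{thebibliography}

\end{document}
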